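# Full range of excited-state entanglement in the random XX chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The excited levels of the random $XX$ chain are exponentially degenerate, so their entanglement depends on the eigenbasis. Huang and Moore predicted that the Boltzmann-averaged entropy of $L$ spins is $\alpha(\ln2)(\ln L)/3$, with $\alpha$ in the universal interval $[1/2,1]$. We determine the range over all eigenbases rigorously, up to additive constants. The lower endpoint is optimal, and the interval is exactly the range of Gaussian eigenbases. The true maximum, however, is a volume law $s(T)L+(\ln2)(\ln L)/4$, with $s(\infty)=(\ln2)/4$. Typical eigenbases attain it, even at fixed magnetization. Every value between the extremes is selected by an infinitesimal perturbation made of tuned on-site fields and one four-spin term.

---

Entanglement entropy separates the main types of highly excited matter. It is extensive in thermalizing systems, bounded in localized ones, and expected to be logarithmic at infinite-randomness critical points. The basic example of the last type is the random $XX$ chain, for which the real-space renormalization group [1] predicts a ground-state entropy $(\ln2)(\ln L)/3$ [2]. With the excited-state version of this method [3], Huang and Moore [4] obtained

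$$\langle S_L^T\rangle\sim\alpha(\ln2)(\ln L)/3,\qquad 1/2\le\alpha\le1,\tag{1}$$

for the Boltzmann average over an eigenbasis. The prefactor depends on how the degeneracy is lifted. They checked both endpoints numerically on Gaussian eigenstates.

Later numerics supported this picture for Slater determinants [5]. Vasseur *et al.* [6] traced the degeneracy to decoupled doublets and argued, with numerical support, that $XXZ$ interactions produce thermalization or a spin glass. The range of entanglement within a degenerate level has been studied in other models [7,8]. Rigorous work gives eigenstate area laws in localized chains [9], the Dyson singularity of the density of states [10,11], and the two-center shape of the lowest random-hopping mode [12].

In this paper we optimize over all eigenbases. For a block in a long chain and any temperature $T>0$, we prove

$$\langle S_{\min}\rangle=\frac{\ln2}{6}\ln L+O(1),\qquad \langle S_{\max}\rangle=s(T)L+\frac{\ln2}{4}\ln L+O(1),\tag{2}$$

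with an explicit $s(T)>0$ (Theorem 1). Equation (1) holds for Gaussian eigenbases, but its upper bound fails in general. Finite-range perturbations realize the whole range (2), including every $\alpha>1$ (Theorem 2).

The main tool is that passing from sites to sublattice modes changes the entropy of *every* state by $O(1)$ on average, although the chain is critical. We prove this with a version of the Kunz–Souillard method [13] that remains quantitative near zero energy. It also uses the random-walk picture of the Riccati variable due to Eggarter and Riedinger [14].

*Preliminaries.* The chain is open, has $N=2n$ spins, and

$$H=\sum_{j=1}^{N-1}J_j(\sigma_x^j\sigma_x^{j+1}+\sigma_y^j\sigma_y^{j+1}).$$

The $J_j\in(0,1]$ are i.i.d., with density at most $CJ^{\gamma-1}$ for some $\gamma>0$. This includes the uniform law of Ref. [4]. Brackets denote the disorder average. Constants depend only on the law of $J$ and, where it appears, on $T$.

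Let $S_L(\psi)$ be the entropy of the block $A=\{x_1+1,\dots,x_2\}$ of $L$ spins, and let $S_L^0$ be its ground-state value. For an orthonormal eigenbasis $\mathcal B$ and $0<T\le\infty$, set

$$S_L^T(\mathcal B)=\frac{\sum_{\psi\in\mathcal B}e^{-E_\psi/T}S_L(\psi)}{\operatorname{tr}e^{-H/T}}.$$

Its extremes over $\mathcal B$ in a given sample are $S_{\min}$ and $S_{\max}$.

The Jordan–Wigner transformation gives $H=\sum h_{ij}c_i^\dagger c_j$, where $h$ has zero diagonal and hoppings $t_j=2J_j$. Thus $\|h\|\le4$. Let $\nu$ be the normalized density of states of $h$. For a projection $P$ on $\mathbb C^N$, let $S_P$ be the entropy of the fermion modes in its range. If $P$ projects onto $A$ and the state commutes with fermion parity, then $S_P=S_L$.

**Lemma 1.** For any state and any projections $P,Q$, we have $|S_P-S_Q|\le2\|P-Q\|_1$.

*Proof.* We first bound an entangling rate, as in Ref. [15]. Let a pure state with Schmidt weights $\omega_a$ evolve under $X\otimes Y$, with $X,Y$ Hermitian unitaries. In the Schmidt bases,

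$$|\dot S|=\Big|\sum_{a,b}\sqrt{\omega_a\omega_b}\,\ln\frac{\omega_a}{\omega_b}\,X_{ab}Y_{ab}\Big|\le\sum_{a,b}(\omega_a+\omega_b)|X_{ab}||Y_{ab}|\le2.$$

Mixed states are covered by purification.

By Jordan's lemma, $\mathbb C^N$ splits into subspaces of dimension one or two invariant under both projections. Turn $P$ into $Q$ one subspace at a time. In dimension one, a mode is added or removed. This costs at most $\ln2$ in entropy and contributes $1$ to $\|P-Q\|_1$. In dimension two, a mode is rotated by an angle $\theta\le\pi/2$, which contributes $2\sin\theta$. The generator is a sum of two Majorana bilinears, each of the form $\frac12X\otimes Y$. The entropy therefore changes by at most $2\theta\le\pi\sin\theta$. ∎

*Pair decomposition.* The eigenvalues of $h$ are $\pm\epsilon_k$, with $0<\epsilon_1<\dots<\epsilon_n$. The eigenvectors are $u_k\pm v_k$, where $u_k$ and $v_k$ are real unit vectors on the odd and even sites. With $\hat u_k,\hat v_k$ the corresponding annihilation operators,

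$$H=\sum_k\epsilon_k(\hat u_k^\dagger\hat v_k+\mathrm{h.c.}).$$

Table I lists the states of each pair. We write $\lambda(\epsilon)=\frac12\operatorname{sech}^2(\epsilon/2T)$, $\lambda_k=\lambda(\epsilon_k)$ and $\lambda_*=\lambda(4)$.

**Table I.** States of pair $k$.

| Label $s_k$ | States | Energy | Total Boltzmann probability |
|---|---|---|---|
| $\pm1$ | $(\hat u_k^\dagger\pm\hat v_k^\dagger)\lvert0\rangle/\sqrt2$ | $\pm\epsilon_k$ | $1-\lambda_k$ |
| $0$ (doublet) | $\lvert0\rangle,\ \hat u_k^\dagger\hat v_k^\dagger\lvert0\rangle$ | $0$ | $\lambda_k$ |

Put $\chi_k=u_k(1)^2$, so that $\sum_k\chi_k=1$. The couplings and the spectral data $(\epsilon_k,\chi_k)$ are related by a diffeomorphism [16], so these data have a joint density. Hence, almost surely, each eigenspace of $H$ corresponds to one string $s\in\{0,\pm1\}^n$. It consists of one qubit for each doublet and has definite fermion parity. Under the Boltzmann distribution the $s_k$ are independent.

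Let $p_k(x)$ and $q_k(x)$ be the weights of $u_k$ and $v_k$ on the sites $j\le x$. Define

$$\Delta_x=\sum_k\Big[\sqrt{2p_k(1-p_k)}+\sqrt{2q_k(1-q_k)}\Big],\qquad\Delta=\Delta_{x_1}+\Delta_{x_2}.$$

Assign each mode to the first site at which its cumulative weight exceeds $1/2$. Let $Q$ project onto the modes assigned to $A$, and let $P$ project onto the sites of $A$. Apply $\|X\|_1\le\sum_e\|Xe\|$ in the basis of modes to the two half-line differences that make up $P-Q$. This gives

$$\|P-Q\|_1\le\Delta,\qquad|S_P-S_Q|\le2\Delta.\tag{3}$$

A pair is *inside*, *cut*, or *outside* if two, one, or none of its modes are assigned to $A$. Let $M$ be the number of cut pairs.

**Proposition 1.** $\langle\Delta_x\rangle\le C$ for all $N$ and $x$.

**Proposition 2.** Suppose the distance from $A$ to both ends exceeds a threshold depending on $L$. Then, uniformly in measurable $g$ with $0\le g\le1$,

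$$\Big\langle\sum_{k\text{ cut}}g(\epsilon_k)\Big\rangle=\frac23\int_1^{\sqrt L}g(e^{-\Lambda/2})\frac{d\Lambda}{\Lambda}+O(1).$$

The rate in Proposition 2 is the one predicted in Ref. [2]. The next two sections prove the propositions, and the later sections use only their statements.

*Localization of the modes.* Fix $E=e^{-\Lambda/2}\in(0,4]$ and put $\Lambda_*=2+|\Lambda|$. Let $\xi_j=\ln t_j^2$ and $a_j=e^{\Lambda+\xi_j}$. The density of $\xi_j$ satisfies $\rho(\xi)\le Ce^{-c|\xi|}$. A quantity is *negligible* if it decays faster than every power of $\Lambda$.

**Step 1: averaging over one bond.** Solve the eigenvalue recursion at energy $E$ from the left, with $\psi_0=0$ and $\psi_1=1$. Define

$$K_j=\frac{t_j\psi_j\psi_{j+1}}E=\psi_j^2-\psi_{j-1}^2+\psi_{j-2}^2-\cdots,\qquad y_j=\frac{K_j}{\psi_j^2},\qquad z_j=\frac{K_j}{\psi_{j+1}^2}.$$

Then

$$z_0=0,\qquad y_j=1-z_{j-1},\qquad z_j=a_j/y_j.\tag{4}$$

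The two sublattice weights of $\psi$ on $[1,j]$ differ by $|K_j|$. Write the smaller one as $X_j|K_j|$. Adding site $j+1$ leaves this weight unchanged if $K_j<0$, and increases it by $\min(\psi_{j+1}^2,K_j)$ if $K_j>0$. With $\mathcal J(z)=|z/(1-z)|$, we have $|K_j/K_{j+1}|=\mathcal J(z_j)$, so

$$X_1=0,\qquad X_{j+1}=\mathcal J(z_j)\big[X_j+1_{z_j>0}\min(1,1/z_j)\big].\tag{5}$$

Let $(\tilde y,\tilde X)$ be built in the same way from the right end, on $[x+1,N]$. This pair is independent of $(y_x,X_x)$ and is distributed as $(y_{N-x},X_{N-x})$. Neither pair depends on $t_x$. The eigenvalue condition is $a_x=y_x\tilde y$.

Almost surely no eigenvector vanishes at a site, since otherwise two independent pieces of the chain would share a nonzero eigenvalue. At $E=\epsilon_k$, comparing the weights on both sides of the cut gives

$$\sqrt{p_k(1-p_k)}+\sqrt{q_k(1-q_k)}=|p_k-q_k|\Big[\sqrt{X_x(1+\tilde X)}+\sqrt{(1+X_x)\tilde X}\Big].\tag{6}$$

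For $\Lambda_k=-2\ln\epsilon_k$, the Hellmann–Feynman formula reads $|\partial\Lambda_k/\partial\xi_x|=|p_k-q_k|$. Changing variables from $\xi_x$ to $\Lambda_k$ yields

$$\Big\langle\sum_k|p_k-q_k|\,\Phi(\Lambda_k)\Big\rangle=\int_{-\ln16}^\infty d\Lambda\,\Big\langle\Phi(\Lambda)\,\rho\big(\ln(y_x\tilde y)-\Lambda\big)1_{y_x\tilde y>0}\Big\rangle.\tag{7}$$

Here $\Phi\ge0$ may depend on all couplings except $t_x$.

**Step 2: the transfer operator.** Densities are taken with respect to $dz/|z|$, which is Lebesgue measure in $r=\ln|z|$ on each half-line. Convolutions act in $r$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, and $\|\cdot\|_{[i]}$ for the norm on the cell $i\le r\le i+1$. Set

$$Vf(y)=\Big|\frac y{1-y}\Big|^{1/2}f(1-y),\qquad Rf(z)=f(e^\Lambda/z),\qquad\mathcal Kf=\rho*Rf,\qquad\mathcal T=\mathcal KV.$$

Both $V$ and $R$ are unitary involutions. The symmetric contraction $\mathcal K$ takes the law of $y_j$ to the density $\mu_j$ of $z_j$. The operator $\mathcal T$ advances a density of $z_j$ by one step while inserting the weight $\mathcal J(z_j)^{1/2}$.

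Since $\rho\le Ce^{-c|\cdot|}*\rho$, every positive function or measure $g$ satisfies

$$\mathcal Kg\le Ce^{-c|\cdot|}*\mathcal Kg.\tag{8}$$

We also have $\mu_j\le\|\rho\|_\infty$ and $1/|z_j|\le1/a_j+(a_{j-1}/a_j)/|1-z_{j-2}|$ for $j\ge2$. Together with (4), these give

$$\Pr(|z_j|<e^{-r})+\Pr(|z_j|>e^{\Lambda+r})\le Ce^{-cr}\qquad(j\ge1,\ r\ge0).\tag{9}$$

The quadratic form $\mathcal D(f)=\|f\|^2-\|\mathcal Kf\|^2$ has Fourier multiplier $1-|\hat\rho(k)|^2$, which is comparable to $\min(1,k^2)$. Consequently

$$\mathcal D(\mathcal Kf)\le\mathcal D(f)\le\|f\|^2,\qquad\|f-\bar\kappa*f\|^2\le C\mathcal D(f)\tag{10}$$

for any fixed probability density $\bar\kappa$ with a first moment. Moreover, $\mathcal D(f)$ is comparable to $\iint_{|r-r'|\le2}|f(r)-f(r')|^2$, summed over the two half-lines.

**Lemma 2.** Let $\mathcal Q(f)=\mathcal D(f)+\mathcal D(Vf)$. Then

$$\|f\|_{[i]}^2\le C(1+|i|)\mathcal Q(f),\tag{11}$$

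$$\Lambda_*^{-2}\|\mathcal Tf\|^2+\Lambda_*^{-1}\sup_i\|\mathcal Tf\|_{[i]}^2\le C\,[\mathcal Q(f)+\mathcal Q(\mathcal Tf)],\tag{12}$$

and $\|\mathcal T^m\|\le Ce^{-cm/\Lambda_*^2}$.

*Proof.* On $[-2,-1]$, the function $f$ is within $C\mathcal Q(f)^{1/2}$ of a constant in $L^2$. The same holds for $Vf$ on $[2,3]$. Since $V$ does not map nonzero constants to constants, both constants are $O(\mathcal Q(f)^{1/2})$. Exchanging $f$ and $Vf$ gives the same conclusion on the opposite half-lines. The squared differences of adjacent cell means sum to at most $C\mathcal D(f)$. Cauchy–Schwarz now gives (11) for both $f$ and $Vf$.

The map $z\mapsto1-z$ takes $|z|\le1/2$ into finitely many cells. Hence both $f$ and $Vf$ have squared norm at most $C\mathcal Q(f)$ on $|z|\le1$.

To prove (12), apply these bounds to $\mathcal Tf$ on $|z|\le e^{\Lambda_*}$. On $|z|>e^{\Lambda_*}$, use (10) to replace $\mathcal Tf$ by $RVf$. There $RVf$ involves only the values of $Vf$ on $|y|\le1$.

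Finally, $\|f\|^2-\|\mathcal Tf\|^2=\mathcal D(Vf)\ge\mathcal D(\mathcal Tf)$. Therefore

$$\mathcal Q(\mathcal Tf)+\mathcal Q(\mathcal T^2f)\le2\big(\|f\|^2-\|\mathcal T^3f\|^2\big).$$

By (12), $\|\mathcal T^3\|^2\le1-c\Lambda_*^{-2}$. ∎

**Step 3: small positive values of $z_j$ are rare.**

**Lemma 3.** Put $\ell=\Lambda_*^{1/40}$ and $\sigma=\Lambda_*^{-19/10}$. Then $\Pr(0<z_j\le e^{2\ell})\le C\sigma$ for all $j$.

*Proof.* We may assume $\Lambda$ is large. Let $m=\lceil\Lambda^{39/20}\rceil$ and $W_l=\sum_{i=0}^{l-1}(\xi_{j-2i-1}-\xi_{j-2i})$. By Bernstein's inequality, outside an event of negligible probability, the last $4m$ variables $\xi_i$ and all differences $W_l-W_i$ formed from them have modulus at most $\Lambda/10$. If $j\le4m$, we use all the available variables.

Run (4) backwards:

$$z_{i-1}=1-\frac{a_i}{z_i},\qquad z_{i-2}=1+\frac{e^{\xi_{i-1}-\xi_i}z_i}{1-z_i/a_i}.$$

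If $0<z_j\le e^{2\ell}$, induction on $1\le l\le2m$ gives

$$z_{j-2l}=\big(1+O(me^{-\Lambda/2})\big)e^{W_l}\Big(z_j+\sum_{i=1}^le^{-W_i}\Big)\in(1,e^{\Lambda/4}),\tag{13}$$

and the intermediate values lie below $-e^{\Lambda/2}$. Since $z_0=0$ and $z_1=a_1$, this forces $j>4m$. It also shows that the path stays in $\Omega=\{z>1\}\cup\{z<-e^{\Lambda/2}\}$ from time $j-4m$ to time $j-1$.

Consider the chain killed on leaving $\Omega$. On $\Omega$ we have $1/\mathcal J\le1+e^{-\Lambda/2}$. Up to this factor, one step acts on densities as $\mathcal KB$, where $B$ contracts both $L^1$ and $L^\infty$.

We now use Nash's argument [17]. If $\|g\|_1\le1$ and $\|g\|\le C$, splitting the Fourier integral at $|k|=c\|g\|^2$ gives $\mathcal D(g)\ge c\|g\|^6$. By iteration, $(\mathcal KB)^m$ and its adjoint map $L^1$ to $L^2$ with norm at most $Cm^{-1/4}$. After $2m$ killed steps, the density of $z_{j-2m}$ is therefore at most $Cm^{-1/2}$.

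By (13), $\ln z_{j-2m}$ must lie in an interval determined by the last $2m$ couplings, which are independent of the earlier path. Up to a negligible term, this interval has length at most

$$\ln\big(1+e^{2\ell+\min_{1\le l\le m}W_l}\big).$$

A centered walk of finite, nonzero variance satisfies $\Pr(\min_{l\le m}W_l\ge-r)\le C(1+r)m^{-1/2}$ [18]. Taking $r=3\ell$ bounds the mean length by $C\ell^2m^{-1/2}$. The required probability is at most $C\ell^2/m\le C\sigma$. ∎

**Step 4: proof of Proposition 1.** Let $G_j$ be the density of $z_j$ under the weight $\sqrt{X_j}$. Equation (5) gives

$$G_1=0,\qquad G_{j+1}\le\mathcal T(G_j+w_j),\qquad w_j=\mu_j1_{z>0}\min(1,z^{-1/2}).$$

By (8), (9) and Lemma 3, $w_j\le w:=C\min(\sigma,e^{-c|r|})1_{z>0}$. Set $F=\sum_{m\ge0}\mathcal T^mw$, which converges by Lemma 2. Then $F=\mathcal TF+w$, and induction gives $G_j\le\mathcal TF$ and $G_j+w_j\le F$.

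We have

$$\mathcal D(VF)=\|F\|^2-\|F-w\|^2\le2(F,w),\qquad\mathcal D(F)\le2\mathcal D(VF)+2\|w\|^2.$$

With $\tilde\sigma=\sigma\ln^2\Lambda_*$, Eq. (11) gives $(F,w)\le C\tilde\sigma\,\mathcal Q(F)^{1/2}$. It follows that $\mathcal Q(F)+\mathcal Q(\mathcal TF)\le C\tilde\sigma^2$. Equations (12) and (8) now yield

$$\|\mathcal TF\|_\infty+\|F\|^2\le C\big(\Lambda_*^{1/2}\tilde\sigma+\Lambda_*^2\tilde\sigma^2\big)\le C\Lambda_*^{-4/3}.$$

Insert the first term of (6) into (7) and average over the left couplings. The integrand becomes

$$\big\langle G_x(\tilde y)\sqrt{1+\tilde X}\big\rangle\le\|\mathcal TF\|_\infty+(\mathcal TF,VF)\le C\Lambda_*^{-4/3}.$$

Here we used that, by (5), the law of $\tilde y$ weighted by $\sqrt{\tilde X}$ has density at most $VF$. The bound is integrable in $\Lambda$. The second term of (6) is the mirror image of the first. ∎

*Number of cut pairs.* The maps $z\mapsto a/(1-z)$ generate a group containing nontrivial dilations. They preserve no finite subset of the projective line, because $\infty\mapsto0\mapsto a$. Furstenberg's theorem [19] then says that $z_j$ converges in law to a unique stationary distribution. Convolution with $\rho$ upgrades this to $\mu_j\to\mu$ in $L^1$ and $L^2$. The limit inherits (9) and Lemma 3.

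**Lemma 4.** As $\Lambda\to\infty$, in the stationary chain,

$$\langle\mu(1-z)\rangle=\frac1{3\Lambda}+O(\Lambda^{-11/8}),\qquad\|\mu\|^2\le\frac C\Lambda,\qquad\nu([-E,E])\le\frac C{\Lambda^2}.$$

*Proof.* Let $f_\pm(r)=\mu(\pm e^r)$, $\mathfrak j=\Pr(0<z<1)$ and $\eta=\ell\Lambda\sigma=O(\Lambda^{-7/8})$. Let $z,z',z''$ be consecutive values. The variable $\zeta=\xi''-\xi'$ is symmetric and independent of $z$. For $z>1$,

$$0<z''=ze^\zeta\,\frac{1-1/z}{1+(z-1)/a'}\le ze^\zeta.$$

Define $\kappa(r)=\langle(\zeta-|r|)_+\rangle$ and $\Phi_b(z)=(b-\ln z)_+1_{z>0}$. Note that $\langle(r-\zeta)_+\rangle=r_++\kappa(r)$. Stationarity gives $\langle\Phi_b(z'')-\Phi_b(z)\rangle=0$, and therefore

$$\langle\kappa(b-\ln z)1_{z>1}\rangle\le\langle\Phi_b(z)1_{0<z<1}\rangle\le C(b+\ell)\sigma\qquad(b\ge0).$$

Since $\kappa$ is positive near zero, (8), (9) and Lemma 3 imply $f_+\le C\Lambda\sigma$. Negative values arise only from $z>1$, where $\mathcal J\ge1$. Thus $\|\mu\|_\infty\le C\Lambda\sigma$.

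Now take $3\ell\le b\le\Lambda-3\ell$. Discard the negligible event that $\max(|\xi'|,|\xi''|)>\ell/4$ or $\min(|z|,|z''|)<e^{-\ell}$. The increment of $\Phi_b$ is then:

- zero, if $z<0$ or $z>e^{\Lambda-\ell}$;
- $-b+O(\ell)$, if $0<z<1$, because $z''<0$;
- $O(\ell)$, if $1<z\le e^\ell$;
- that of the free step $z\mapsto ze^\zeta$, up to a negligible error, otherwise.

Hence $\kappa*f_+(b)=b\,\mathfrak j+O(\ell\sigma)$ in this range.

Stationarity also gives $\Pr(z<0)=\Pr(z>1)$, so $\int f_+=(1+\mathfrak j)/2$. Put $\bar\kappa=\kappa/\int\kappa$. The mass of $\bar\kappa*f_+$ outside $[3\ell,\Lambda-3\ell]$ is $O(\eta)$. Normalization therefore gives

$$\mathfrak j=\Lambda^{-2}(1+O(\eta))\int\kappa,\qquad\big\|\bar\kappa*f_+-r\Lambda^{-2}1_{[0,\Lambda]}\big\|\le C\eta.\tag{14}$$

To remove $\bar\kappa$, let $g$ be the density of $y=1-z$ on the event $|z|\ge1$. Then $\mu=\mathcal Kg+e$, where $e\ge0$ and $\|e\|_1+\|e\|\le C\Pr(|z|<1)\le C\eta$. Since $1/\mathcal J\le1+1/|z|$,

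$$\mathcal D(g)\le\|g\|^2-\|\mu\|^2+2(\mu,e)\le C\eta^2.$$

By (10), $\mathcal D(\mu)\le C\eta^2$ and $\|\mu-Rg\|\le C\eta$. With (14), $f_+$ is within $C\eta$ in $L^2$ of the profile $r/\Lambda^2$ on $[0,\Lambda]$.

For $y<0$ we have $g(y)=\mu(1+|y|)\,|y|/(1+|y|)$. This map is an $L^2$ contraction and changes that profile by $O(\Lambda^{-2})$. So the negative branch of $g$ has the same profile. Applying $R$ shows that $f_-$ and the positive branch of $g$ have the profile $(\Lambda-r)/\Lambda^2$. Thus $\|\mu\|^2\le C/\Lambda$, and

$$\langle\mu(1-z)\rangle=(\mu,g)+O(\eta^2)=2\int_0^\Lambda\frac{r(\Lambda-r)}{\Lambda^4}\,dr+O(\eta\Lambda^{-1/2}).$$

This is the first claim. Finally, the pivots of $E-h$ are $Ey_j$, so $\nu((E,\infty))=\Pr(z<0)$. By symmetry $\nu([-E,E])=\mathfrak j$, and (14) recovers the Dyson law [10,11]. ∎

*Proof of Proposition 2.* Let $\Gamma_k^{(i)}=p_k(x_i)-q_k(x_i)$. Replacing the indicator that pair $k$ is cut by $|\Gamma_k^{(2)}-\Gamma_k^{(1)}|$ costs at most $\Delta$ in total. Let both ends recede at fixed $L$.

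The pairs with $\Lambda_k>\sqrt L$ contribute at most $\operatorname{tr}[P\,1_{[-E,E]}(h)]$, where $E=e^{-\sqrt L/2}$. The upper limit of its mean is at most $L\nu([-E,E])\le C$.

For the other pairs, replace $|\Gamma_k^{(2)}-\Gamma_k^{(1)}|$ by $|\Gamma_k^{(1)}|+|\Gamma_k^{(2)}|$. The error is at most twice

$$|\Gamma_k^{(1)}\Gamma_k^{(2)}|^{1/2}=|\Gamma_k^{(2)}|\prod_{j=x_1}^{x_2-1}\mathcal J(z_j)^{1/2}.$$

By (7), the mean sum of these terms is the integral of $(V\mathcal T^{L-1}\mu_{x_1},\mu_{N-x_2})$ over $\Lambda\le\sqrt L$. In the limit, Lemmas 2 and 4 bound the integrand by $C\Lambda_*^{-1}e^{-cL/\Lambda_*^2}$. Its integral is $O(1)$.

By (7) again, each cut contributes $\int g(e^{-\Lambda/2})\langle\mu(1-z)\rangle\,d\Lambda$ over $\Lambda\le\sqrt L$, and Lemma 4 evaluates this. All limits follow from bounded convergence and are uniform in $g$. ∎

*Excited-state entanglement.* Define

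$$s(T)=\frac{\ln2}4\int\operatorname{sech}^2\!\Big(\frac\epsilon{2T}\Big)\,d\nu(\epsilon).$$

This is $\ln2$ times the thermal variance of the fermion number per site.

**Theorem 1.** Fix $0<T\le\infty$. The following hold uniformly in $N$ and in the block.

(a) $\langle S_{\min}\rangle=\frac12\langle S_L^0\rangle+O(1)$.

(b) The maximum over Gaussian eigenbases has mean $\langle S_L^0\rangle+O(1)$. For every $\alpha\in[1/2,1]$, some Gaussian eigenbasis independent of the block has $\langle S_L^T\rangle=\alpha\langle S_L^0\rangle+O(1)$.

(c) If $N\ge8L/\lambda_*$, then $\langle S_{\max}\rangle=s(T)L+\frac34\langle S_L^0\rangle+O(1)$. The same formula holds on average for a basis chosen Haar-randomly in each joint eigenspace of energy and magnetization.

(d) If the block is far enough from both ends, then $\langle S_L^0\rangle=(\ln2)(\ln L)/3+O(1)$, so that (2) holds.

*Proof.* In a given eigenspace, let $f$ count the singly occupied cut pairs. Let $d$ count the doublets that are inside or cut.

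Order the fermions so that the modes of $Q$ come first. Each pair has fixed parity, so the reordering sign depends only on the occupations of these modes. It is a local unitary and can be dropped. By (3), every state in the eigenspace satisfies

$$|S_L-f\ln2-S_{\rm d}|\le2\Delta,\qquad0\le S_{\rm d}\le d\ln2.\tag{15}$$

Here $S_{\rm d}$ is the entanglement of the doublet qubits, a cut doublet being shared as $|00\rangle,|11\rangle$. In particular $S_L^0=M\ln2+O(\Delta)$, and Proposition 2 gives (d).

In Hilbert–Schmidt norm,

$$2\sum_{k\text{ cut}}\epsilon_k^2=\|[h,Q]\|_2^2\le\big(\|[h,P]\|_2+8\|P-Q\|_2\big)^2\le C(1+\Delta).$$

Since $\lambda(\epsilon)=\frac12+O(\epsilon^2)$, we get $\sum_{k\text{ cut}}\lambda_k=M/2+O(1+\Delta)$. Also,

$$\operatorname{tr}[Q\lambda(h)]=2\sum_{\rm inside}\lambda_k+\sum_{\rm cut}\lambda_k.$$

With a bar denoting the Boltzmann average, it follows that

$$\bar f=\frac M2+O(1+\Delta),\qquad\bar f+\bar d=\frac12\operatorname{tr}[P\lambda(h)]+\frac34M+O(1+\Delta).\tag{16}$$

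The function $\lambda$ is analytic near $[-4,4]$. By polynomial approximation, $\langle\lambda(h)_{jj}\rangle$ approaches $\int\lambda\,d\nu$ exponentially in the distance from the ends. Hence $\frac12(\ln2)\langle\operatorname{tr}[P\lambda(h)]\rangle=s(T)L+O(1)$. Equations (15) and (16), with Proposition 1, give the lower bound in (a) and the upper bound in (c).

The covariance matrix of a Gaussian eigenstate commutes with the single-particle generator. Since the $\epsilon_k$ are distinct, the state is a product over pairs. Thus $S_Q\le M\ln2$, which is the upper bound in (b). Two examples attain all these bounds.

*Example 1.* In every doublet choose the state $\cos\theta|00\rangle+\sin\theta|11\rangle$ and its orthogonal partner. The resulting basis is Gaussian. Each cut doublet contributes the binary entropy $H_2(\sin^2\theta)$, so

$$\alpha=\frac12+\frac{H_2(\sin^2\theta)}{2\ln2}.$$

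This covers $[1/2,1]$ and completes (a) and (b). The choice $\theta=0$ gives Slater determinants.

*Example 2.* Let an eigenspace have $D$ doublets, of which $d_{\rm in}$ are inside and $d_{\rm out}=D-d$ are outside. Put $m=\max(d_{\rm in},d_{\rm out})$. The magnetization sector with $r$ filled doublets has dimension $\mathcal N=\binom Dr$.

Both partial traces of the projector onto this sector are diagonal, with entries at most $\binom m{\lfloor m/2\rfloor}\le2^m(m+1)^{-1/2}$. The Haar average of the purity [20] is the sum of their squared Hilbert–Schmidt norms, divided by $\mathcal N(\mathcal N+1)$. It is therefore at most $2^{m+1}(m+1)^{-1/2}/\mathcal N$.

Entropy is at least minus the logarithm of the purity. Apply Jensen's inequality, then average over $r$ with weight $2^{-D}\binom Dr$. The binomial distribution has entropy at most $\frac12\ln(D+1)+C$, so the mean of $S_{\rm d}$ is at least

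$$(D-m)\ln2-\frac12\ln\frac{D+1}{m+1}-C\ \ge\ d\ln2-C\big[1+(2d-D)_+\big].$$

Now $d\le\operatorname{rank}Q\le L+\Delta$. Moreover, $D$ is a sum of independent Bernoulli variables with mean $\bar D\ge n\lambda_*\ge4L$. Hence $\overline{(2L-D)_+}\le\operatorname{Var}(D)/(2\bar D)\le1/2$. The loss is $O(1+\Delta)$, which proves (c). ∎

Fixing the magnetization therefore gives $\alpha=1/2$ for the Gaussian states used in Ref. [4], but not in general. At infinite temperature, a typical basis with definite magnetization has mean entropy $\frac{\ln2}4(L+\ln L)+O(1)$.

*Thermal mutual information.* The same estimates prove the mutual-information law predicted in Ref. [4], with a bounded remainder.

The Gibbs state is a product over pairs. Only cut pairs contribute to the mutual information between $Q$ and $1-Q$, each giving $2\ln2-2H_2(1/(1+e^{\epsilon_k/T}))$. Passing to sites costs at most $4\Delta$, by Lemma 1. The spin and fermion algebras of the complement of $A$ coincide once the parity of $A$ is adjoined, so their entropies differ by at most $\ln2$.

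As a function of $\Lambda$, the contribution of a pair crosses from $2\ln2$ to zero at $\Lambda=2\ln(1/T)$, with exponential tails. For a block far from the ends, Proposition 2 gives

$$\langle I_L^T\rangle=\frac{2\ln2}3\ln\min\{L,\ln^2(1/T)\}+O(1),$$

uniformly in $0<T\le1/3$.

*Beyond free-fermion systems.* A quadratic perturbation that removes all degeneracy has Gaussian eigenstates, and their limits are Gaussian. Such liftings obey (1). One interaction term is enough to escape this restriction. Consider

$$H_\delta=H+\delta^2\sum_jw_j\sigma_z^j+\delta^3\big(\sigma_+^1\sigma_+^2\sigma_+^3\sigma_+^4+\mathrm{h.c.}\big).$$

**Theorem 2.** Fix $0<T\le\infty$. For almost every sample, every block, and every target $S\in[S_{\min},S_{\max}]$, there are real fields $w_j$ with the following property. Every limit $\mathcal B$ of eigenbases of $H_\delta$ as $\delta\to0$ satisfies

$$|S_L^T(\mathcal B)-S|\le C\big(1+\Delta+L^{3/2}N^{-1/2}\big).$$

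For $N\ge L^3$, the mean error is $O(1)$.

*Proof.* If $\Delta>L$ or $N<8L$, the claim is trivial. Otherwise there are at most $2L$ inside or cut pairs.

By (15), we can choose a subset of these pairs, called *centers*, such that $(\bar f+\sum_{\rm centers}\lambda_c)\ln2=S+O(1+\Delta)$. Give each center its own $m=\lfloor n/2L\rfloor-1$ outside pairs, called *leaves*. A center and its leaves form a *star*.

On an eigenspace of $H$, the effective Hamiltonian is the compression of the perturbation, up to $O(\delta^4)$ [21]. Each limiting vector therefore diagonalizes the compressed field term. Within an eigenspace of that term, it also diagonalizes the compressed four-spin term.

Let $\tau_k^z$ and $\tau_k^+=\hat u_k^\dagger\hat v_k^\dagger$ act on doublets and vanish on singly occupied pairs. The field term compresses to

$$\sum_kb_k\tau_k^z,\qquad b_k=\sum_jw_j\,[u_k(j)^2+v_k(j)^2].$$

The bracket is $\chi_k$ times a polynomial in $\epsilon_k^2$ of degree exactly $j-1$. By the Vandermonde determinant, $w_1,\dots,w_n$ can produce any values $b_k$.

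Take $b=B_c$ on center $c$ and $b=-B_c$ on its leaves. Give every remaining pair its own value, and choose these values and the $B_c$ rationally independent. An eigenspace of the field term then fixes $\tau_c^z-\sum_{\rm leaves}\tau_l^z$ for each star. It also fixes $\tau^z$ for each remaining doublet.

The four-spin operator is $\pm c_1^\dagger c_2^\dagger c_3^\dagger c_4^\dagger+\mathrm{h.c.}$ Only terms preserving the parity of every pair survive compression. They give $\pm\sum_{k<l}G_{kl}\tau_k^+\tau_l^++\mathrm{h.c.}$, where the eigenvalue recursion yields

$$G_{kl}=\begin{vmatrix}u_k(1)&u_l(1)\\u_k(3)&u_l(3)\end{vmatrix}\begin{vmatrix}v_k(2)&v_l(2)\\v_k(4)&v_l(4)\end{vmatrix}=\frac{\chi_k\chi_l\,\epsilon_k\epsilon_l(\epsilon_k^2-\epsilon_l^2)^2}{t_1^3t_2^2t_3}\ne0.$$

The second compression keeps only terms joining a center to one of its own leaves. Up to sign, the result is $\sum_cH_c$, where

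$$H_c=\tau_c^+Y_c+\mathrm{h.c.},\qquad Y_c=\sum_{\rm leaves}G_{cl}\tau_l^+.$$

Apart from a factor common to all stars, $H_c$ is $\chi_c$ times an operator that involves no center weight. An accidental coincidence between sums of star eigenvalues would be a nontrivial homogeneous linear relation among the center weights. The spectral data have a joint density, and there are finitely many choices of stars and eigenspaces. Almost surely, then, no such coincidence occurs, and each limiting vector is a joint eigenvector of all the $H_c$.

Following the terminology of the $XX$ central-spin model [22], call a center *bright* if its eigenvalue is nonzero. The magnetization of the leaves, which are outside, determines $\tau_c^z$. Hence $S_{\rm d}$ equals the Shannon entropy of the $\tau_c^z$ of the center doublets.

The operator $H_c$ anticommutes with $\tau_c^z$ and commutes with $\tau^z$ of every other center. So every nonempty product of $\tau_c^z$ over bright centers has zero expectation, and these variables are jointly uniform. Consequently

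$$\#\{\text{bright centers}\}\le S_{\rm d}/\ln2\le\#\{\text{center doublets}\}.$$

Suppose center $c$ is a doublet and $q$ of its leaves are doublets. Since all $G_{cl}$ are nonzero, $Y_c$ is conjugate by a diagonal matrix to the total raising operator of $q$ spins. Its kernel has dimension $\binom q{\lfloor q/2\rfloor}$. The fraction of basis vectors in which $c$ is not bright is therefore

$$2^{-q}\binom q{\lfloor q/2\rfloor}\le(q+1)^{-1/2}.$$

The variable $q$ stochastically dominates a binomial variable with parameters $m$ and $\lambda_*$. The Boltzmann average of this fraction is thus at most $[(m+1)\lambda_*]^{-1/2}\le C\sqrt{L/N}$. Summing over at most $2L$ centers and using (15) proves the theorem. ∎

The fields in Theorem 2 are tuned to the sample and the block, and $\delta\to0$ is taken at fixed $N$. The theorem shows that locality of the lifting imposes no further restriction on the range (2). It does not decide which value a generic interaction selects, nor the behavior at fixed interaction strength studied in Ref. [6].
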